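\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\kb}[1]{\Delta_{KB}(#1)}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Hadwiger's conjecture for asymmetric convex bodies]{Hadwiger's covering conjecture for asymmetric convex bodies in high dimensions}
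\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwiger's conjecture predicts that $2^n$ translates of the interior of a convex body in $\R^n$ always suffice to cover it. For decades, lack of central symmetry was the main source of loss in the general upper bounds. Only recently did Gorodzha bring the general bound down to the one known for symmetric bodies, of order $2^n n\ln n$.

We show that asymmetry in fact makes covering exponentially cheaper. If the K\"ovner-Besicovitch measure of symmetry of a convex body is at most $e^{-\eps n}$ and $n$ is large, then $(2-\delta)^n$ translates suffice, where $\delta>0$ depends only on $\eps$. Our estimate proves the conjecture, in all sufficiently high dimensions, for every convex body whose measure of symmetry is at most $\exp(-n/(\ln n)^c)$.

The proof shows that a body which is hard to cover is approximately tiled by small homothetic copies of itself, and then establishes an entropic analogue of Minkowski's theorem that convex translative tiles are symmetric. It relies on the recent dimension-free thin-shell and spectral gap estimates for log-concave measures.
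\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hadwiger's covering problem}

By a convex body we mean a compact convex subset of $\R^n$ with non-empty interior. We write $|A|$ for the volume of $A\subseteq\R^n$, and $N(A,B)$ for the least number of translates of $B$ whose union contains $A$. In 1957, Hadwiger \cite{Hadwiger} raised the question which is now usually stated as follows.

\begin{conjecture*}
Every convex body $K\subseteq\R^n$ satisfies $N(K,\inte K)\le 2^n$, and the inequality is strict unless $K$ is a parallelotope.
\end{conjecture*}

The planar case is due to Levi \cite{Levi}, and for dimension three see the recent preprint \cite{AHZ}. The survey \cite{BK} describes the equivalent illumination problem and many special classes of bodies for which the answer is known.

In high dimensions, the classical bounds are of order $2^nn\ln n$ for centrally symmetric bodies and $\binom{2n}{n}n\ln n$ in general (see \cite{RZ}). Huang, Slomka, Tkocz and Vritsiou \cite{HSTV} improved the latter to $C4^ne^{-c\sqrt n}$ by means of thin-shell estimates. The work of Campos, van Hintum, Morris and Tiba \cite{CHMT}, together with the slicing theorem of Klartag and Lehec \cite{KL}, then gave $(4-c)^n$. Both improvements come from lower bounds for the K\"ovner-Besicovitch measure of symmetry
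\[
\kb K=\max_{x\in\R^n}\frac{|K\cap(x-K)|}{|K|},
\]
which are inserted into an estimate of the form
\begin{equation}\label{eq:old}
N(K,\inte K)\le \frac{C\,2^n\,n\ln n}{\kb K}.
\end{equation}
Finally, Gorodzha \cite{Gor} removed the denominator from \eqref{eq:old}, and proved the fractional version of the conjecture. In all of these results asymmetry is either costly or, at best, harmless, and the bound obtained exceeds $2^n$.

\subsubsection{\textbf{Main results}}

We show that the true dependence on the measure of symmetry goes in the direction opposite to \eqref{eq:old}. A convex body is called centered if its barycenter is the origin.

\begin{thm}\label{thm:main}
There is a universal constant $C>0$ with the following property. Let $0<\eps\le1/2$, let $\delta=\exp(-\eps^{-C})$, and let $n\ge1/\delta$. If $K\subseteq\R^n$ is a centered convex body with $|K\cap(-K)|\le e^{-\eps n}|K|$, then
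\[
N(K,\inte K)\le(2-\delta)^n .
\]
In particular, this bound holds for every convex body with $\kb K\le e^{-\eps n}$.
\end{thm}

The choice $\eps=(\ln n)^{-1/C}$ gives the exact statement of the conjecture.

\begin{cor}\label{cor:main}
There are universal constants $c>0$ and $n_0$ such that, for $n\ge n_0$, every convex body $K\subseteq\R^n$ with
\[
\kb K\le\exp\bigl(-n/(\ln n)^c\bigr)
\]
satisfies $N(K,\inte K)<2^n$.
\end{cor}

The quantity $\kb K^{1/n}$ always lies in $[1/2,1]$, and it tends to $2/e$ for simplices. By Corollary \ref{cor:main}, it must tend to $1$ along any sequence of counterexamples of growing dimension. We do not settle the conjecture for these nearly symmetric bodies, and we do not lower the worst-case bound of \cite{Gor}.

\subsection{Spread measures}

A body which is hard to cover carries a measure that gives small mass to all of its translates. Given a centered convex body $K\subseteq\R^n$ and $0<s\le1$, let us say that a finitely supported probability measure $\nu$ on $(1+s)K$ is \emph{$s$-spread} for $K$ if
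\[
\nu(z+\inte K)\le 2^{-n}e^{sn}\qquad\text{for all }z\in\R^n .
\]
An $s$-spread measure is also $s'$-spread for $s\le s'\le 1$. The model example is the uniform measure on the vertices of a cube.

\subsubsection{\textbf{A stability theorem}}

Theorem \ref{thm:main} is deduced from the next result by a greedy covering.

\begin{thm}\label{thm:spread}
There is a universal constant $C>0$ with the following property. Let $0<\eps\le1/2$. If a centered convex body $K\subseteq\R^n$ admits an $s$-spread measure with $s\le\exp(-\eps^{-C})$, then
\[
|K\cap(-K)|>e^{-\eps n}|K| .
\]
\end{thm}

Here is an outline of the proof. Let $X$ have a spread law, and let $Y$ be uniform on $K$ and independent of $X$. The densities of $Y+X$ and $Y-X$ have the same $L^2$ norm. This is the observation behind Gorodzha's overlap energy \cite{Gor}, and it shows that $(X+Y)/2$ is nearly uniform on $K$. In the case of exact equality, he identifies $K$ by examining its exposed points and applying the theorem of Danzer and Gr\"unbaum \cite{DG}. We have to allow errors which are exponential in $n$, and therefore argue with typical points instead.

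The first step is to show that $X$ can be recovered from $X+Y$ up to a small Euclidean error. After iteration, this says that translates of $K$ approximately tile $2^kK$, and that neighboring tiles differ by short vectors. The second step is modeled on Minkowski's proof that translative tiles are symmetric (see \cite{McM}), in which the tiles of a packing are replaced by translates of $(K-K)/2$. We deform every tile slightly towards $-K$ along a Lipschitz transport map. As neighbors differ by short vectors, this creates almost no new overlap. Hence the tiles cannot gain volume, and this forces $K$ to be close to $-K$.

Section \ref{sec:entropy} collects the estimates which relate entropy to Euclidean distance. The two steps above are carried out in Sections \ref{sec:digits} and \ref{sec:deform}, the second of which ends with the proof of Theorem \ref{thm:spread}. Theorem \ref{thm:main} is proved in Section \ref{sec:cover}, and Section \ref{sec:remarks} discusses its sharpness.

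\section{Entropy and Euclidean distance}\label{sec:entropy}

Theorem \ref{thm:spread} is invariant under invertible linear maps. Until the end of Section \ref{sec:deform} we therefore assume that a random vector $Y$, uniformly distributed on $K$, is isotropic: $\EE Y=0$ and $\EE(Y\otimes Y)=\Id$.

The letters $c,C$ denote positive universal constants. We write $\omega$ for a function which equals $Cr^c$ for $0\le r\le c$ and $+\infty$ for $r>c$. The constants, and with them $\omega$, may change at each occurrence. Sums, positive powers and compositions of such functions are bounded by functions of the same kind. When proving a bound by $\omega(r)$, we may assume that $r$ is small.

For a random vector $V$ in $\R^n$ put
\[
\nn V=\Bigl(\frac1n\EE\|V\|_2^2\Bigr)^{1/2},
\]
and, if $V$ has density $f$, put $\hh(V)=-\frac1n\int f\ln f$. Likewise, $\DD$ and $\II$ stand for relative entropy and mutual information \emph{divided by $n$}. If $V$ takes values in $K$, its deficit is
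\[
\df(V)=\hh(Y)-\hh(V)=\DD(V\,\|\,Y)\ge0 .
\]
By $G$ we denote a standard Gaussian vector, independent of the variables introduced before it. A \emph{copy of $V$ given $W$} is a random vector $\tilde V$ such that $(\tilde V,W)$ has the law of $(V,W)$ and which, conditionally on $W$, is independent of the variables introduced before it.

We use the chain rule and the data processing inequality freely. We also use the Gaussian bound $\hh(V)\le\hh(G)+\ln\nn{V-\EE V}$ and its consequence
\begin{equation}\label{eq:channel}
\II(V;V+\sigma G)\le \frac{\nn V^2}{2\sigma^2}.
\end{equation}
Gibbs' inequality states that, for a probability measure $P\ll Q$ and a function $\Psi\ge0$,
\begin{equation}\label{eq:gibbs}
\ln\int\Psi\,dQ\ \ge\ \int\ln\Psi\,dP-\int\ln\frac{dP}{dQ}\,dP .
\end{equation}
Here $Q$ will be either a probability measure or the Lebesgue measure.

Three results on log-concave measures are needed. The first is the main estimate behind the sharp thin-shell inequality of Chen and Klartag. It concerns the Stein kernel introduced by Fathi \cite{Fathi}.

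\begin{thm}[{\cite[Theorem 1.5 and Section 4]{CK}}]\label{thm:CK}
There is a field $\tau$ of symmetric positive semi-definite matrices on $\inte K$ such that $\EE\|\tau(Y)\|_{HS}^2\le2n$ and
\[
\EE\langle Y,T(Y)\rangle=\EE\tr\bigl(\tau(Y)\nabla T(Y)\bigr)
\]
for every smooth map $T:\R^n\to\R^n$.
\end{thm}

By mollification the identity extends to Lipschitz maps. Taking $T(y)=y$ gives $\EE\tr\tau(Y)=n$.

The second result is a dimension-free entropic central limit theorem. Ball and Nguyen \cite{BN} proved that if $V,V'$ are i.i.d.\ isotropic log-concave vectors with spectral gap $\gamma$, then
\[
\hh\Bigl(\frac{V+V'}{\sqrt2}\Bigr)-\hh(V)\ge\frac{\gamma}{4(1+\gamma)}\bigl(\hh(G)-\hh(V)\bigr).
\]
By the solution of the Kannan-Lov\'asz-Simonovits conjecture \cite[Theorem 1.1]{BKL}, one always has $\gamma\ge c$. For $V=Y$ the left-hand side is at most $\frac12\ln2$, since the sum lies in $2K$. Thus $\hh(G)-\hh(Y)\le C$. Iterating, we see that if $Y_1,Y_2,\dots$ are independent copies of $Y$ and $m$ is a power of $2$, then
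\begin{equation}\label{eq:clt}
\hh\Bigl(\frac{Y_1+\dots+Y_m}{\sqrt m}\Bigr)\ge\hh(G)-Cm^{-c}.
\end{equation}

The third result is the concentration of information, in the form given by Fradelizi, Madiman and Wang \cite{FMW}: if $W$ has a log-concave density $f$, then
\[
\EE\exp\bigl(\theta(-\ln f(W)-n\hh(W))\bigr)\le e^{n(-\theta-\ln(1-\theta))}\le e^{n\theta^2}\qquad(|\theta|\le1/2).
\]
For such $W$ and any $V$, it implies that
\begin{equation}\label{eq:cont}
\DD(V\,\|\,W)\le\kappa\le\tfrac14\quad\Longrightarrow\quad|\hh(V)-\hh(W)|\le3\sqrt\kappa .
\end{equation}
Indeed, \eqref{eq:gibbs} with $\theta=\pm\sqrt\kappa$ shows that $-\frac1n\EE\ln f(V)=\hh(V)+\DD(V\,\|\,W)$ is within $2\sqrt\kappa$ of $\hh(W)$.

We now draw some consequences. The first is that a vector of small deficit has almost full variance, even after a little information about it is revealed.

\begin{lem}\label{lem:var}
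Let $V$ take values in $K$, let $A$ be any random variable, and put $\kappa=\df(V)+\II(V;A)$. Then
\[
\nn{V-\EE[V|A]}^2\ge1-C\kappa^c .
\]
\end{lem}

\begin{proof}
Suppose first that $A$ is constant. We may assume that $\kappa$ is positive and small, since otherwise the claim is trivial. Let $m\in[\kappa^{-1/2},2\kappa^{-1/2}]$ be a power of $2$, and let $S$ be the sum of $m$ independent copies of $V$, divided by $\sqrt m$. Its relative entropy $\DD$ with respect to the corresponding normalized sum for $Y$, which is log-concave, is at most $m\kappa$. By \eqref{eq:clt} and \eqref{eq:cont},
\[
\ln\nn{V-\EE V}\ge\hh(S)-\hh(G)\ge-Cm^{-c}-3\sqrt{m\kappa},
\]
which gives the claim, with some $c\le1$.

In general, the conditional laws of $V$ given $A$ have mean deficit $\kappa$. Apply the first case to each of them and use the concavity of $\kappa\mapsto\kappa^c$.
\end{proof}

The next lemma tests the midpoint of an optimal coupling against the Euclidean norm. A related use of thin-shell bounds, in the stability problem for the Brunn-Minkowski inequality, appears in the work of Eldan and Klartag \cite{EK}.

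\begin{lem}\label{lem:couple}
Let $V_0,V_1$ take values in $K$, and let $A$ be a random vector. Suppose that $\df(V_i)+\II(V_i;A)\le r$ and $\nn{V_i}^2\le1+r$ for $i=0,1$. Then one can generate, from $(V_0,A)$ and independent randomness, a vector $\tilde V_1$ such that $(\tilde V_1,A)$ has the law of $(V_1,A)$ and $\nn{\tilde V_1-V_0}\le\omega(r)$.
\end{lem}

\begin{proof}
Given $A$, couple the two conditional laws optimally for the quadratic cost. The midpoint $M=(V_0+\tilde V_1)/2$ lies in $K$. Since entropy is concave along optimal transport \cite{McC},
\[
\hh(M)\ge\hh(M|A)\ge\tfrac12\hh(V_0|A)+\tfrac12\hh(V_1|A)\ge\hh(Y)-r .
\]
By the parallelogram law and Lemma \ref{lem:var}, $\frac14\nn{\tilde V_1-V_0}^2\le1+r-\nn M^2\le\omega(r)$.
\end{proof}

We shall also have to trade a short perturbation for one which carries little information.

\begin{lem}\label{lem:round}
Let $H$ be a random vector with $\nn H\le r$.
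\begin{enumerate}
\item[(i)] There is a random vector $\bar Y\in K$, independent of all previous variables, such that $\nn{\bar Y}\le1$ and $\II(H;H\pm\sqrt r\,\bar Y)\le\omega(r)$ for both signs.
\item[(ii)] Let $V\in K$ satisfy $\df(V)\le r$, and let $F$ be any further random variable. The joint law of $(V,H,F)$ is arbitrary. Then one can write
\[
V+H=V^*+A,
\]
where $V^*$ has the law of $V$ and $\II(A;V,H,F)\le\omega(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\bar Y$ be the average of $m$ independent copies of $Y$, where $m\in[r^{-1/2},2r^{-1/2}]$ is a power of $2$. The Gaussian bound and \eqref{eq:clt} give
\[
\hh(H\pm\sqrt r\,\bar Y)-\hh(\sqrt r\,\bar Y)\le\tfrac12\ln(1+mr)+Cm^{-c}\le\omega(r).
\]

(ii) Put $B=V+\sqrt r\,\bar Y$, and let $V^*$ be a copy of $V$ given $B$. Then $A=V+H-V^*$ is the sum of $A_1=H-\sqrt r\,\bar Y$ and $A_2=B-V^*$. Hence
\[
\II(A;V,H,F)\le\II(A_1;V,H,F)+\II(A_2;V,H,F,\bar Y)=\II(A_1;H)+\II(A_2;B).
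\]
The first term is bounded in (i). The pair $(A_2,B)$ has the law of $(\sqrt r\,\bar Y,B)$, so the second term equals $\hh(B)-\hh(V)$. Since $B\in(1+\sqrt r)K$, this is at most $\sqrt r+r$.
\end{proof}

\begin{cor}\label{cor:round}
\textup{(i)} For $\rho>0$ one has $\hh(Y+\rho G)\le\hh(Y)+\omega(\rho)$.

\textup{(ii)} If $Y$ can be coupled with a vector $Y'$, also uniform on $K$, so that $\nn{Y+Y'}\le r$, then $|K\cap(-K)|\ge e^{-\omega(r)n}|K|$.
\end{cor}

\begin{proof}
For (i), write $Z=Y+\rho G=V^*+A$ as in Lemma \ref{lem:round}(ii). Then $\hh(Z)=\hh(V^*|A)+\II(Z;A)\le\hh(Y)+\omega(\rho)$.

For (ii), apply the same lemma with $V=Y$ and $H=-Y-Y'$. We get $-Y'=V^*+A$, so that $\EE A=0$ and $Y'\in K\cap(-A-K)$. The function $a\mapsto|K\cap(a-K)|$ is log-concave, and therefore
\[
\hh(Y)-\omega(r)\le\hh(Y'|A)\le\frac1n\EE\ln|K\cap(-A-K)|\le\frac1n\ln|K\cap(-K)| . \qedhere
\]
\end{proof}

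\section{From a spread measure to an approximate tiling}\label{sec:digits}

The aim of this section is Proposition \ref{prop:rigid}. Let $\nu$ be $s$-spread for $K$, let $X$ have law $\nu$, and put $\ell=2+s$. Then $X+K\subseteq\ell K$ and
\begin{equation}\label{eq:spread}
\nu(z+\inte K)\le\ell^{-n}e^{2sn}\qquad\text{for all }z\in\R^n .
\end{equation}
Let $X_1,X_2,\dots$ be independent copies of $X$, independent of $Y$, and define
\begin{equation}\label{eq:digits}
V_0=Y,\qquad V_j=\frac{X_j+V_{j-1}}{\ell},\qquad\Xi_k=\sum_{j=1}^k\ell^{j-1}X_j .
\end{equation}
Thus $V_j\in K$, $\Xi_k\in(\ell^k-1)K$, and $\ell^kV_k=\Xi_k+Y$.

\begin{lem}\label{lem:energy}
For all $k\ge 0$ one has $\df(V_k)\le2ks$. Moreover, if $\tilde\Xi_k$ is an independent copy of $\Xi_k$, then
\begin{equation}\label{eq:energy}
\PP\bigl(Y+\Xi_k-\tilde\Xi_k\in K\bigr)\le\ell^{-kn}e^{2ksn}.
\end{equation}
\end{lem}

\begin{proof}
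Let $f\in L^2(\R^n)$ vanish outside $\inte K$, and let $\check\nu$ be the law of $-X$. The Fourier transforms of $\nu$ and $\check\nu$ have the same modulus. By Plancherel's theorem, the Cauchy-Schwarz inequality and \eqref{eq:spread},
\[
\int(\nu*f)^2=\int(\check\nu*f)^2\le\int\nu(\inte K-z)\int f(z+x)^2\,d\nu(x)\,dz\le\ell^{-n}e^{2sn}\int f^2 .
\]
By induction, the density $f_k$ of $V_k$ satisfies $|K|\int f_k^2\le e^{2ksn}$. The first claim follows from Jensen's inequality. The probability in \eqref{eq:energy} is $|K|$ times the squared $L^2$ norm of the density of $\Xi_k+Y$, so it equals $\ell^{-kn}|K|\int f_k^2$.
\end{proof}

If $V_1$ were exactly uniform, the covariance matrix of $X$ would be close to $3\,\Id$. A small deficit does not give this, because $X$ may be very large in a few directions. We remove such directions by reweighting. Call an $s$-spread measure \emph{regular} if $\nn{X-\EE X}^2\le3+s$.

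\begin{lem}\label{lem:regular}
If $K$ admits an $s$-spread measure and $s\le c$, then it admits a regular $s'$-spread measure with $s'\le\omega(s)$.
\end{lem}

\begin{proof}
Take $X$ independent of $Y$, and put $\sigma=s^{-1/8}$ and $B=X+Y+\sigma G$. By Lemma \ref{lem:energy}, $\DD(B\,\|\,\ell Y+\sigma G)\le2s$. Hence \eqref{eq:channel} and \eqref{eq:cont} give
\[
\II(X;B)\le\II(X+Y;B)\le\frac{\ell^2}{2\sigma^2}+3\sqrt{2s}\le Cs^{1/4}.
\]
Let $M=\EE[X+Y|B]$. By the formula of Guo, Shamai and Verd\'u \cite{GSV}, the derivative of $\II(X+Y;B)$ with respect to $\sigma^{-2}$ is $\frac12\nn{X+Y-M}^2$, and this error is non-increasing in $\sigma^{-2}$. It follows that
\[
\nn{X+Y-M}^2\le2\sigma^2\,\II(X+Y;B)\le4+\omega(s).
\]
On the other hand, $\EE[Y|X,B]=\EE[Y|Y+\sigma G]$ has norm $\nn{\cdot}$ at most $\omega(s)$, by \eqref{eq:channel} and Lemma \ref{lem:var}. Therefore
\[
\nn{X+Y-M}^2\ge\nn{X-M}^2+1-\omega(s)\nn{X-M},
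\]
and we obtain $\nn{X-M}^2\le3+\omega(s)$.

Put $\gamma=s^{1/8}$ and $\zeta(a)=\int e^{-\gamma\|x-a\|_2^2}\,d\nu(x)$. Apply \eqref{eq:gibbs} to the conditional law of $X$ given $B$, and average. This gives $-\frac1n\EE\ln\zeta(M)\le\gamma\nn{X-M}^2+\II(X;B)$, so some $a\in\R^n$ satisfies
\[
-\tfrac1n\ln\zeta(a)\le\gamma\,(3+\omega(s)).
\]
Let $\nu'$ have density $e^{-\gamma\|x-a\|_2^2}/\zeta(a)$ with respect to $\nu$. Then $\nu'\le e^{\omega(s)n}\nu$. Since the relative entropy of $\nu'$ with respect to $\nu$ is non-negative,
\[
\frac1n\int\|x-a\|_2^2\,d\nu'(x)\le-\frac{\ln\zeta(a)}{\gamma n}\le3+\omega(s). \qedhere
\]
\end{proof}

We can now show that a sum $X+V$ almost determines its two terms. Note that nothing is assumed about the way in which the two pairs below are coupled.

\begin{prop}\label{prop:rigid}
Let $X$ have a regular $s$-spread law, and let $r\ge s$. Let $V\in K$ be independent of $X$, with $\df(V)\le r$ and $\nn{V-\EE V}\le1$. If $(X',V')$ has the same law as $(X,V)$ and
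\[
\nn{X+V-X'-V'}\le r,
\]
then $\nn{V-V'}\le\omega(r)$.
\end{prop}

\begin{proof}
It suffices to bound $\nn{X-X'}$. After interchanging the two pairs with probability $1/2$, we may assume that they are exchangeable. Put
\[
W=\tfrac12(X+V+X'+V')+\sqrt r\,G=X+V+(H_0+\sqrt r\,G),
\]
where $\nn{H_0}\le r$. Since $X+V\in\ell K$, we have $\II(X;X+V)=\hh(X+V)-\hh(V)\le\ln\ell+r$. Together with \eqref{eq:channel}, this yields
\begin{equation}\label{eq:upper}
\II(X;W)\le\II(X;X+V)+\II(H_0;H_0+\sqrt r\,G)\le\ln\ell+2r .
\end{equation}
Let $(\tilde X,\tilde V)$ be a copy of $(X,V)$ given $W$. By exchangeability,
\begin{equation}\label{eq:resample}
\nn{X-X'}\le2\nn{X-\EE[X|W]}=\sqrt2\,\nn{X-\tilde X}.
\end{equation}
Also, the vector $H=X+V-\tilde X-\tilde V$ satisfies $\nn H\le2\nn{X+V-W}\le4\sqrt r$.

The main point is that the crossed pair $(\tilde X,V)$ is almost independent. By Lemma \ref{lem:round}(ii), we may write $\tilde V+H=V^*+A$, where $V^*\in\inte K$ almost surely and $\II(A;X,\tilde X,V)\le\omega(r)$. Then
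\[
X=\tilde X-V+A+V^* .
\]
Given $(\tilde X,V,A)$, the vector $X$ is thus confined to one translate of $\inte K$. By \eqref{eq:spread}, $\II(X;\tilde X,V,A)\ge\ln\ell-2s$, and hence
\begin{equation}\label{eq:lower}
\II(X;\tilde X,V)\ge\ln\ell-\omega(r).
\end{equation}
As $X$ and $V$ are independent, the left-hand side equals $\II(X;\tilde X|V)$. Moreover, $\II(\tilde X;X,V)\le\II(\tilde X;W)=\II(X;W)$. The chain rule, \eqref{eq:upper} and \eqref{eq:lower} now give
\[
\II(\tilde X;V)=\II(\tilde X;X,V)-\II(X;\tilde X|V)\le\omega(r).
\]

By Lemma \ref{lem:var} and the assumption on the variance of $V$,
\[
\nn{\EE[V|\tilde X]-\EE V}^2=\nn{V-\EE V}^2-\nn{V-\EE[V|\tilde X]}^2\le\omega(r).
\]
Write $\cov(P,Q)=\frac1n\EE\langle P-\EE P,Q-\EE Q\rangle$. Since $\nn{X-\EE X}\le2$, the last estimate shows that $\cov(X,\tilde V)=\cov(\tilde X,V)\le\omega(r)$. By independence, $\cov(X,V)=\cov(\tilde X,\tilde V)=0$. Finally, $X-\tilde X=\tilde V-V+H$, so that
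\[
\nn{X-\tilde X}^2\le\cov(X-\tilde X,\tilde V-V)+4\nn H\le\omega(r).
\]
In view of \eqref{eq:resample}, the proof is complete.
\end{proof}

\section{Deforming the tiles}\label{sec:deform}

In this section we prove Theorem \ref{thm:spread}. We begin by constructing a Lipschitz map which carries $K$ approximately onto $-K$. Fix parameters $0<\beta\le\rho\le1/2$, with $\beta$ smaller than a suitable universal constant.

\begin{lem}\label{lem:target}
There is a number $R$ with $1\le R\le\beta^{-C}$ such that a random vector $U$ with density proportional to $e^{-\beta\|u\|_2^2/2}\,\one_{K\cap(-RK)}(u)$ satisfies $\df(U)\le\beta$ and $\nn U^2\le1+\beta$.
\end{lem}

\begin{proof}
Let $R$ be a power of $2$, and let $S=Y+Y_1+\dots+Y_R$ be a sum of independent copies of $Y$. By the Gaussian bound and \eqref{eq:clt}, $\II(Y;S)\le\frac1{2R}+CR^{-c}$. We can choose $R\le\beta^{-C}$ so that this is at most $\beta^2/2$. The function
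\[
\psi(w)=\int_{K\cap(w-RK)}e^{-\beta\|y\|_2^2/2}\,dy
\]
is log-concave by Pr\'ekopa's theorem. Jensen's inequality, and \eqref{eq:gibbs} applied to the law of $Y$ given $S$, yield
\[
\hh(U)-\frac\beta2\nn U^2=\frac1n\ln\psi(0)\ge\frac1n\EE\ln\psi(S)\ge\hh(Y|S)-\frac\beta2 .
\]
Hence $\df(U)+\frac\beta2\nn U^2\le\frac\beta2(1+\beta)$, and both claims follow.
\end{proof}

Put $Z=Y+\rho G$, and let $T$ be the Brenier map which pushes the law of $Z$ forward to that of $-U$. It is the gradient of a convex function. We use Caffarelli's contraction theorem \cite{Caf} in the following form (see e.g.\ \cite[Theorem 1]{CP}; targets with convex support are obtained by approximation): if the source has density $e^{-\phi}$ with $\nabla^2\phi\le a\,\Id$, and the target has density $e^{-\beta\|u\|_2^2/2}$ times a log-concave function, then the Brenier map is $\sqrt{a/\beta}$-Lipschitz. For the Gaussian convolution $Z$ one may take $a=\rho^{-2}$. Thus
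\[
T:\R^n\to(-K)\cap RK\quad\text{is $L$-Lipschitz, with }L=\beta^{-3/2}.
\]
From now on we take $U=-T(Z)$.

To measure the overlap of two translates of $K$ near a point $z$, put
\[
J_z(v)=\int\one_K(y)\one_K(y+v)\,e^{-\|y-z\|_2^2/(2\rho^2)}\,dy
\]
and
\[
q_z(v)=\frac{J_z(v)}{J_z(0)}=\PP(Y+v\in K\,|\,Z=z).
\]
For each $z$, the function $q_z$ is log-concave and bounded by $1$. The next lemma says that short increments of $T$ are, after a slight contraction, chords of $K$ near a typical point. This is where we use that $K$ and $-K$ have the same difference body.

\begin{lem}\label{lem:chord}
Let $\lambda=1/(1+\sqrt\beta)$. Let $Z'$ have the law of $Z$ and be coupled with $(Y,Z)$ in any way. If $H=T(Z')-T(Z)$ satisfies $\nn H\le\beta$, then
\[
\frac1n\EE\ln q_Z(\lambda H)\ge-\frac{\omega(\beta)}{\rho^2}.
\]
\end{lem}

\begin{proof}
Write $\eta=\sqrt\beta$ and $U'=-T(Z')$, so that $U'+H=U$. Take $\bar Y$ from Lemma \ref{lem:round}(i), with $r=\beta$, and put $A=H+\eta\bar Y$. Then $\II(A;Y,Z,Z')\le\omega(\beta)$. Consider the random set
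\[
K_A=K\cap\bigl((1+\eta)K-A\bigr).
\]
It contains $U'$, because $U'+A=U+\eta\bar Y$. For every $u\in K_A$, both $\lambda(u+\eta\bar Y)$ and $\lambda(u+\eta\bar Y)+\lambda H=\lambda(u+A)$ lie in $K$. Consequently,
\begin{equation}\label{eq:J}
J_Z(\lambda H)\ge\lambda^n\int_{K_A}\exp\Bigl(-\frac{\|\lambda(u+\eta\bar Y)-Z\|_2^2}{2\rho^2}\Bigr)\,du .
\end{equation}

Lemma \ref{lem:couple}, with $V_0=Y$ and $V_1=U'$, produces from $(Y,A)$ a vector $\tilde Y\in K_A$ such that $\nn{\tilde Y-Y}\le\omega(\beta)$ and $\hh(\tilde Y|A)=\hh(U'|A)\ge\hh(Y)-\omega(\beta)$. By data processing,
\[
\II(\tilde Y;Z|A)\le\II(Y;Z|A)\le\II(Y;Z)+\II(A;Y,Z).
\]
It follows that
\[
\hh(\tilde Y|Z,A)\ge\hh(Y|Z)-\omega(\beta).
\]
Let $\hat Y$ be a copy of $\tilde Y$ given $(Z,A)$. Then
\[
\nn{\lambda(\hat Y+\eta\bar Y)-Z}\le\eta\nn{\bar Y-\hat Y}+\nn{\tilde Y-Z}\le\rho+\omega(\beta).
\]
Now estimate the integral in \eqref{eq:J} by \eqref{eq:gibbs}, with $P$ the conditional law of $\tilde Y$ given $(Z,A)$, and take expectations. We obtain
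\[
\frac1n\EE\ln J_Z(\lambda H)\ge\ln\lambda+\hh(\tilde Y|Z,A)-\frac{(\rho+\omega(\beta))^2}{2\rho^2}\ge\hh(Y|Z)-\frac12-\frac{\omega(\beta)}{\rho^2}.
\]
It remains to note that $\frac1n\EE\ln J_Z(0)=\hh(Y|Z)-\frac12$.
\end{proof}

The following proposition expresses the fact that the tiles have no room to grow.

\begin{prop}\label{prop:div}
If $K$ admits an $s$-spread measure with $s\le\exp(-\beta^{-C})$, where $C$ is a sufficiently large universal constant, then
\[
\frac1n\EE\tr\nabla T(Z)\le1+\frac{\omega(\beta)}{\rho^2}.
\]
\end{prop}

\begin{proof}
Fix a universal constant $c_0\in(0,1)$ such that the function $\omega$ of Proposition \ref{prop:rigid} satisfies $\omega(3r)\le r^{c_0}$ for $r\le c_0$. We may assume that $\beta\le c_0$. Let $k$ be the least integer with $2^k\ge R/\beta$, and define $t$ by
\[
(5t)^{c_0^k}=\beta^4 .
\]
Since $k\le C\ln(1/\beta)$, we have $\exp(-\beta^{-C})\le t\le\beta^4$. By Lemma \ref{lem:regular}, if the constant in the hypothesis is large enough, then $K$ admits a regular $t^2$-spread measure. We work with this measure and set $s=t^2$. Our choices guarantee that
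\begin{equation}\label{eq:param}
R2^{-k}\le\beta,\qquad tL^2\le\beta,\qquad 2ks\le\beta t .
\end{equation}

We use the notation \eqref{eq:digits}, with $X_1,\dots,X_k,Y,G$ independent, and abbreviate $\Xi=\Xi_k$. With $\lambda$ as in Lemma \ref{lem:chord}, put
\[
\Phi=(1-t)Y+t\lambda T(Y+\rho G),\qquad W=\Xi+\Phi .
\]
We shall estimate $\II(\Xi;W,G)=\hh(W|G)-\hh(\Phi|G)$ from above and from below.

\smallskip
\emph{Step 1: the upper bound.} Since $T$ takes values in $RK$, we have $W\in(\ell^k+tR)K$. Hence $\hh(W|G)\le\hh(Y)+k\ln\ell+\beta t$. For fixed $G$, the map $Y\mapsto\Phi$ is bi-Lipschitz, with derivative $\Id+t(\lambda\nabla T(Z)-\Id)$. The eigenvalues of $\nabla T$ lie in $[0,L]$, and $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$. Therefore
\[
\hh(\Phi|G)\ge\hh(Y)+t\Bigl(\frac\lambda n\EE\tr\nabla T(Z)-1\Bigr)-t^2L^2,
\]
and by \eqref{eq:param},
\begin{equation}\label{eq:Iupper}
\II(\Xi;W,G)\le k\ln\ell-t\Bigl(\frac\lambda n\EE\tr\nabla T(Z)-1\Bigr)+2\beta t .
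\end{equation}

\smallskip
\emph{Step 2: colliding tiles are close.} Let $(X_1',\dots,X_k',Y')$ be a copy of $(X_1,\dots,X_k,Y)$ given $(W,G)$. Define $V_j'$ and $\Xi'$ accordingly, and put $Z'=Y'+\rho G$ and $H=T(Z')-T(Z)$. Both tuples produce the same $W$, so
\begin{equation}\label{eq:collision}
\Xi-\Xi'=(1-t)(Y'-Y)+t\lambda H .
\end{equation}
Equivalently, $\ell^k(V_k-V_k')=t(\lambda H+Y-Y')$, and hence $\nn{V_k-V_k'}\le5t$.

Put $r_k=5t$ and $r_{j-1}=r_j^{c_0}$, so that $5t\le r_j\le r_0=\beta^4$. We claim that $\nn{V_j-V_j'}\le r_j$ for all $j$. Suppose that this holds for some $j\ge1$. Then
\[
\nn{X_j+V_{j-1}-X_j'-V_{j-1}'}\le3r_j .
\]
The vectors $X_j$ and $V_{j-1}$ are independent, and $\df(V_{j-1})\le2ks\le t$ by Lemma \ref{lem:energy}. Also $\nn{V_i-\EE V_i}\le1$ for all $i$, by induction, because the measure is regular and $(3+s)+1\le\ell^2$. Thus Proposition \ref{prop:rigid} applies with $r=3r_j$ and gives the claim for $j-1$.

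In particular, $\nn{Z'-Z}=\nn{Y'-Y}\le\beta^4$, so $\nn H\le L\beta^4\le\beta$. By Lemma \ref{lem:chord},
\begin{equation}\label{eq:q}
\frac1n\EE\ln q_Z(\lambda H)\ge-\frac{\omega(\beta)}{\rho^2}.
\end{equation}

\smallskip
\emph{Step 3: the lower bound.} For $z,d\in\R^n$ there is a unique pair $v=v(z,d)$, $w=w(z,d)$ such that
\[
d=(1-t)v+tw,\qquad w=\lambda\bigl(T(z+v)-T(z)\bigr),
\]
since $v\mapsto(1-t)v+t\lambda T(z+v)$ is the gradient of a strongly convex function. Define
\[
\Psi(y,z,d)=\one_K(y+v)\,q_z(w)^t .
\]
By \eqref{eq:collision}, at $(z,d)=(Z,\Xi-\Xi')$ we have $v=Y'-Y$ and $w=\lambda H$. Hence
\[
\Psi(Y,Z,\Xi-\Xi')=q_Z(\lambda H)^t\qquad\text{almost surely}.
\]
Now let $\tilde\Xi$ be a copy of $\Xi$ which is independent of everything else. Conditionally on $Z=z$ and $\Xi-\tilde\Xi=d$, the mean of $\Psi(Y,z,d)$ is
\[
q_z(v)\,q_z(w)^t\le q_z(v)^{1-t}q_z(w)^t\le q_z(d),
\]
by the log-concavity of $q_z$. Averaging and using \eqref{eq:energy}, we get
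\[
\EE\,\Psi(Y,Z,\Xi-\tilde\Xi)\le\PP(Y+\Xi-\tilde\Xi\in K)\le\ell^{-kn}e^{2ksn}.
\]
Apply \eqref{eq:gibbs} with $P$ the law of $(\Xi',\Xi,Y,G)$ and $Q$ the law of $(\tilde\Xi,\Xi,Y,G)$. Together with data processing, it gives
\begin{equation}\label{eq:Ilower}
\II(\Xi;W,G)=\II(\Xi';W,G)\ge\II(\Xi';\Xi,Y,G)\ge k\ln\ell-2ks+\frac tn\,\EE\ln q_Z(\lambda H).
\end{equation}

\smallskip
We compare \eqref{eq:Iupper} with \eqref{eq:Ilower}, insert \eqref{eq:param} and \eqref{eq:q}, and divide by $t$. The result is
\[
\frac\lambda n\EE\tr\nabla T(Z)\le1+3\beta+\frac{\omega(\beta)}{\rho^2}.
\]
As $1/\lambda=1+\sqrt\beta$, the proposition follows.
\end{proof}

The last step follows the transport approach to the stability of the Brunn-Minkowski inequality (see \cite{FMP}), with the Stein kernel in place of a Poincar\'e-type inequality.

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $\beta=\rho^{C}$, with $C$ so large that the error term in Proposition \ref{prop:div} is at most $\rho$. Assume that $K$ admits a spread measure as in that proposition. Let $\mu_1,\dots,\mu_n\ge0$ be the eigenvalues of the symmetric matrix $\nabla T(Z)$. By the change of variables formula, Lemma \ref{lem:target} and Corollary \ref{cor:round}(i),
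\[
\frac1n\EE\sum_i\ln\mu_i=\hh(U)-\hh(Z)\ge-\omega(\rho).
\]
Since $(1-\mu)_+^2\le2(\mu-1-\ln\mu)$ for $\mu>0$, Proposition \ref{prop:div} yields
\[
\frac1n\EE\bigl\|(\Id-\nabla T(Z))_+\bigr\|_{HS}^2\le\frac2n\EE\sum_i(\mu_i-1-\ln\mu_i)\le\omega(\rho).
\]
Apply Theorem \ref{thm:CK} to the map $y\mapsto T(y+\rho G)$, conditionally on $G$. As $\tau$ is positive semi-definite, the Cauchy-Schwarz inequality gives
\[
\frac1n\EE\langle Y,T(Z)\rangle=\frac1n\EE\tr\bigl(\tau(Y)\nabla T(Z)\bigr)\ge1-\frac1n\EE\tr\bigl(\tau(Y)(\Id-\nabla T(Z))_+\bigr)\ge1-\omega(\rho).
\]
Recall that $T(Z)=-U$ and $\nn U^2\le1+\beta$. It follows that $\nn{Y+U}\le\omega(\rho)$.

Lemma \ref{lem:couple}, with $A$ constant, provides a vector $Y'$, uniform on $K$, with $\nn{Y'-U}\le\omega(\beta)$. Then $\nn{Y+Y'}\le\omega(\rho)$, and Corollary \ref{cor:round}(ii) shows that
\[
|K\cap(-K)|\ge e^{-\omega(\rho)n}|K| .
\]
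Finally, choose $\rho=\eps^{C}$ with $C$ so large that $\omega(\rho)<\eps$ for all $\eps\le1/2$. Then $\beta$ is a fixed power of $\eps$, and the hypothesis of Proposition \ref{prop:div} becomes that of the theorem.
\end{proof}

\section{Covering asymmetric bodies}\label{sec:cover}

It remains to pass from the absence of spread measures to a covering. We use the standard greedy argument on a finite net, as in \cite{Nas} and \cite{Gor}.

\begin{lem}\label{lem:greedy}
Let $0<s\le1$. If a centered convex body $K\subseteq\R^n$ admits no $s$-spread measure, then
\[
N(K,\inte K)\le1+2^ne^{-sn}\,n\ln(10/s).
\]
\end{lem}

\begin{proof}
Put $K_0=K\cap(-K)$. By the inequality of Milman and Pajor \cite{MP}, $|K_0|\ge2^{-n}|K|$. Let $S\subseteq(1+s)K$ be a maximal set for which the translates $x+\frac s2K_0$, $x\in S$, are pairwise disjoint. Then $(1+s)K\subseteq S+sK$, and a comparison of volumes shows that $S$ has at most $(10/s)^n$ points.

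The uniform measure on a non-empty subset of $S$ is not $s$-spread. Hence some translate of $\inte K$ contains more than a fraction $p=2^{-n}e^{sn}$ of that subset. Choosing such translates successively, we cover $S$ by $m\le1+p^{-1}n\ln(10/s)$ sets $z_i+\inte K$. Then the $m$ sets $z_i+\inte\bigl((1+s)K\bigr)$ cover $(1+s)K$, and the lemma follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s=\exp(-\eps^{-C_1})$, where $C_1\ge3$ is at least the constant of Theorem \ref{thm:spread}. Then $s\le10^{-2}$, and $K$ admits no $s$-spread measure. Put $\delta=\exp(-\eps^{-C_1-2})\le s^3$. For $n\ge1/\delta$ we have $2n\ln(10/s)\le n^2\le e^{sn/2}$. Lemma \ref{lem:greedy} therefore gives
\[
N(K,\inte K)\le\bigl(2e^{-s/2}\bigr)^n\le(2-\delta)^n . \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The hypothesis of Theorem \ref{thm:main} cannot be weakened to a sub-exponential one. Let $K$ be the Cartesian product of $m$ triangles and $n-2m$ segments. Then $\kb K=(2/3)^m$, and no translate of $\inte K$ contains two vertices of $K$. Hence
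\[
N(K,\inte K)\ge3^m2^{n-2m}\ge2^n\kb K .
\]
Thus an upper bound on the measure of symmetry guarantees an exponential saving over $2^n$ precisely when that bound is exponentially small. The example also shows that $\delta$ cannot be of larger order than $\eps$.

Our value of $\delta$ is much smaller than this. All losses in the proof are polynomial, apart from the $k$-fold use of Proposition \ref{prop:rigid} in Step 2 of the proof of Proposition \ref{prop:div}.

\begin{question}
Does Theorem \ref{thm:main} hold with $\delta=\eps^C$?
\end{question}

An affirmative answer would extend Corollary \ref{cor:main} to all bodies with $\kb K\le\exp(-n^{1-c})$.

Finally, Section \ref{sec:digits} applies to symmetric bodies as well, and we have extracted only one geometric consequence from the approximate tiling found there. The equality case in \cite{Gor} suggests that more is true.

\begin{question}
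Suppose that convex bodies $K_n\subseteq\R^n$ satisfy $N(K_n,\inte K_n)\ge(2-o(1))^n$. Must there be parallelotopes $Q_n$ with $|Q_n|=|K_n|$ and $|K_n\cap Q_n|\ge e^{-o(n)}|K_n|$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AHZ} D.~Aiger, S.~Har-Peled and G.~\v{Z}u\v{z}i\'c, \emph{Hadwiger's covering conjecture in three dimensions}, arXiv:2611.32334.

\bibitem{BN} K.~Ball and V.~H.~Nguyen, \emph{Entropy jumps for isotropic log-concave random vectors and spectral gap}, Studia Math. \textbf{213} (2012), 81--96.

\bibitem{BK} K.~Bezdek and M.~A.~Khan, \emph{The geometry of homothetic covering and illumination}, arXiv:1602.06040.

\bibitem{BKL} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan-Lov\'asz-Simonovits conjecture}, arXiv:2610.05474.

\bibitem{Caf} L.~A.~Caffarelli, \emph{Monotonicity properties of optimal transportation and the FKG and related inequalities}, Comm. Math. Phys. \textbf{214} (2000), 547--563.

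\bibitem{CHMT} M.~Campos, P.~van Hintum, R.~Morris and M.~Tiba, \emph{Towards Hadwiger's conjecture via Bourgain slicing}, Int. Math. Res. Not. IMRN (2024), 8282--8295.

\bibitem{CK} Y.~Chen and B.~Klartag, \emph{Digesting the proof of the sharp thin-shell inequality}, arXiv:2607.23307.

\bibitem{CP} S.~Chewi and A.-A.~Pooladian, \emph{An entropic generalization of Caffarelli's contraction theorem via covariance inequalities}, arXiv:2203.04954.

\bibitem{DG} L.~Danzer and B.~Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee}, Math. Z. \textbf{79} (1962), 95--99.

\bibitem{EK} R.~Eldan and B.~Klartag, \emph{Dimensionality and the stability of the Brunn-Minkowski inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 975--1007.

\bibitem{Fathi} M.~Fathi, \emph{Stein kernels and moment maps}, Ann. Probab. \textbf{47} (2019), 2172--2185.

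\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli, \emph{A refined Brunn-Minkowski inequality for convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2511--2519.

\bibitem{FMW} M.~Fradelizi, M.~Madiman and L.~Wang, \emph{Optimal concentration of information content for log-concave densities}, arXiv:1508.04093.

\bibitem{Gor} Y.~Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, arXiv:2609.23913.

\bibitem{GSV} D.~Guo, S.~Shamai and S.~Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory \textbf{51} (2005), 1261--1282.

\bibitem{Hadwiger} H.~Hadwiger, \emph{Ungel\"oste Probleme Nr.~20}, Elem. Math. \textbf{12} (1957), 121.

\bibitem{HSTV} H.~Huang, B.~A.~Slomka, T.~Tkocz and B.-H.~Vritsiou, \emph{Improved bounds for Hadwiger's covering problem via thin-shell estimates}, J. Eur. Math. Soc. \textbf{24} (2022), 1431--1448.

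\bibitem{KL} B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, arXiv:2412.15044.

\bibitem{Levi} F.~W.~Levi, \emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns}, Arch. Math. \textbf{6} (1955), 369--370.

\bibitem{McC} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{McM} P.~McMullen, \emph{Convex bodies which tile space by translation}, Mathematika \textbf{27} (1980), 113--121.

\bibitem{MP} V.~D.~Milman and A.~Pajor, \emph{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. \textbf{152} (2000), 314--335.

\bibitem{Nas} M.~Nasz\'odi, \emph{On some covering problems in geometry}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3555--3562.

\bibitem{RZ} C.~A.~Rogers and C.~Zong, \emph{Covering convex bodies by translates of convex bodies}, Mathematika \textbf{44} (1997), 215--218.

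\end{thebibliography}

\end{document}
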